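\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Global minima of the Landau free energy for multiple-$q$ order in the pyrochlore Heisenberg antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiple-$q$ order in the classical $J_1$-$J_2$ Heisenberg antiferromagnet on the pyrochlore lattice is studied by an exact minimization of the quartic Landau free energy. Simulations have found a cubic sextuple-$q$ state and a non-cubic quadruple-$q$ state, whereas a comparison of mean-field trial states favors a double-$q$ state which is not observed. We take the most general quartic term, with nine couplings, and determine its global minimum over all 36 real components of the order parameter in an explicit region of couplings. There the cubic symmetry is kept or broken according to the sign of a single coupling. We prove that mean-field theory never singles out either observed state, and we find a new, non-cubic sextuple-$q$ state. We then add the ring corrections to the free energy, taking the first- and second-neighbor spin correlations as inputs. For $J_2/J_1=-0.2$, the global minimum is the double-$q$ state without correlations, the quadruple-$q$ state for weak correlations, and the cubic sextuple-$q$ state for correlations of the size expected at the transition.
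\end{abstract}

\maketitle

\section{Introduction}

Frustrated magnets often become unstable at several symmetry-related wavevectors at once. The exchange energy then leaves open how these modes are combined. A well-known example is the classical Heisenberg model on the pyrochlore lattice with antiferromagnetic nearest-neighbor (NN) exchange $J_1$ and ferromagnetic next-nearest-neighbor (NNN) exchange $J_2$. Reimers {\it et al.} showed that its critical modes lie at twelve incommensurate wavevectors of the type $(q,q,0)$ \cite{Reimers}. Monte Carlo (MC) simulations later found multiple-$q$ order \cite{Tsuneishi,Chern}.

The ordered structures were identified by Okubo, Nguyen and Kawamura \cite{Okubo}. For $J_2/J_1=-0.2$ they observed a first-order transition at $T\simeq0.178|J_1|$ into a cubic sextuple-$q$ state, and inferred a second transition into a non-cubic quadruple-$q$ state. Lapa and Henley found these states to be nearly degenerate at $T=0$, with the sextuple-$q$ state lowest for $J_2\ll|J_1|$ \cite{Lapa}. Iqbal {\it et al.} also discussed the four- and six-wavevector ground states \cite{Iqbal}. All of this evidence is numerical.

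On the analytic side, Okubo {\it et al.} compared the mean-field free energies of several trial structures. The lowest was a double-$q$ state, which did not appear in their simulation, and they suggested that fluctuations might reverse the order. It has remained unknown whether some structure outside their list is lower still. To our knowledge, no analytic theory has produced either observed state as the stable one.

In the present paper, we remove the restriction to trial structures. We minimize the general quartic Landau term by means of matrix inequalities and obtain a selection rule which is independent of how the couplings are computed. We apply it first to the mean-field theory and then to a free energy which includes fluctuations. In the latter, both observed states appear as global minima.

Two earlier works are close in method. Binz {\it et al.} analyzed a general quartic theory of six $\langle110\rangle$ helices in chiral magnets \cite{Binz}. There the polarization of each mode is fixed, while here it is free. Javanparast {\it et al.} used the Onsager reaction term to lift a mean-field degeneracy between one-$k$ and four-$k$ orders in anisotropic pyrochlores \cite{Javanparast}. We borrow their idea of computing the fluctuation correction to the quartic term.

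Section \ref{Model} introduces the model and its critical modes. Section \ref{Mean} gives the selection rule and its mean-field consequences, and Sec.~\ref{Fluct} treats fluctuations. Section \ref{Summary} summarizes the results and their limitations. Proofs are collected in the appendix.

\section{\label{Model}Model}

We consider unit spins with the Hamiltonian
\begin{equation}
\mathcal H=-J_1\sum_{\langle i,j\rangle}\bm S_i\cdot\bm S_j-J_2\sum_{\langle\langle i,j\rangle\rangle}\bm S_i\cdot\bm S_j ,
\end{equation}
where $J_1<0<J_2$. The cubic cell has unit length. The sublattices $\mu=0,1,2,3$ contain the sites $\bm 0$, $\frac14(0,1,1)$, $\frac14(1,0,1)$ and $\frac14(1,1,0)$, respectively.

We take from Refs.~\cite{Reimers,Okubo} that the largest eigenvalue $\lambda_{\max}$ of the exchange matrix occurs at the twelve wavevectors $\pm\bm k_\nu^{\pm}$, where
\begin{equation}
\bm k_\nu^\pm=q(\hat{\bm x}_\nu\pm\hat{\bm x}_{\nu+1}),\qquad q\approx 3\pi/2 .
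\end{equation}
The index $\nu=1,2,3$ is cyclic and labels the three coordinate planes. The critical part of the magnetization on sublattice $\mu$ is
\begin{equation}
\bm m^\mu(\bm r)=\sum_{\bm k}U^\mu_{\bm k}\bm\Phi_{\bm k}e^{i\bm k\cdot\bm r},\qquad \bm\Phi_{-\bm k}=\bm\Phi_{\bm k}^*.
\label{modes}
\end{equation}
Here $U^\mu_{\bm k}=1$ if the sublattice has a NN bond along $\bm k$, and $U^\mu_{\bm k}=-\alpha$ otherwise.

With $c=\cos(q/4)$, the exchange matrix of Ref.~\cite{Okubo} gives the Rayleigh quotient
\begin{equation}
\frac{2J^{(1)}-8\alpha J^{(2)}+2\alpha^2J^{(3)}}{1+\alpha^2},
\end{equation}
where $J^{(1)}=J_1(2c^2-1)+2J_2$, $J^{(2)}=c[J_1+J_2(4c^2-2)]$ and $J^{(3)}=J_1+2J_2(2c^2-1)$. For $j=J_2/|J_1|$, stationarity in $\alpha$ and $c$ requires
\begin{align}
(1+2j)(c^{-1}-c)&=(1+2j-4jc^2)(\alpha^{-1}-\alpha),\notag\\
c-\alpha&=2j\alpha(1+\alpha c-6c^2).
\end{align}
For $\pi<q<2\pi$ we have $J^{(2)}<0$, so that $\alpha>0$ at the maximum. The first equation gives $\alpha<c$, and the second then gives $5c^2<1$. Hence
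\begin{equation}
0<\alpha<c<1/\sqrt5 .
\label{alphabound}
\end{equation}
At $j=0.2$ the solution is $\alpha=0.37347$ and $c=0.40106$, with $\lambda_{\max}=2.918|J_1|$.

By Eq.~\eqref{alphabound}, $2/3<q/2\pi<1$. In this range no umklapp term occurs at quartic order. Indeed, a nonzero sum of four critical wavevectors lies in $2\pi\mathbb Z^3$ only for $q=3\pi/2$. It is then of the type $2\pi(3,0,0)$ or $2\pi(3,3,0)$, and neither is a reciprocal lattice vector.

We write $\bm a_\nu=\bm\Phi_{\bm k_\nu^+}$, $\bm b_\nu=\bm\Phi_{\bm k_\nu^-}$ and $m^2=\sum_\nu(|\bm a_\nu|^2+|\bm b_\nu|^2)$. Noncritical modes first contribute at order $m^6$. Up to a constant, the free energy per spin is
\begin{equation}
F/NT=\rho(T)\,m^2+\tfrac9{20}f+O(m^6),
\label{Landau}
\end{equation}
where $f$ is quartic in the six complex vectors. The state selected by this Landau theory is the one which minimizes $f$ at $m=1$, provided that the minimum is positive.

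\section{\label{Mean}Landau theory and mean-field approximation}

We describe the polarizations in each plane by real symmetric $3\times3$ matrices in spin space,
\begin{equation}
P_\nu=\mathrm{Re}(\bm a_\nu\bm a_\nu^\dagger+\bm b_\nu\bm b_\nu^\dagger),\quad
D_\nu=\mathrm{Re}(\bm a_\nu\bm a_\nu^\dagger-\bm b_\nu\bm b_\nu^\dagger),
\end{equation}
with traces $n_\nu=\tr P_\nu$ and $\delta_\nu=\tr D_\nu$. The interference between planes is described by the six matrices
\begin{align}
M_{\nu1}&=\bm a_{\nu-1}\bm a_\nu^\dagger+\bm b_{\nu-1}\bm b_\nu^T,\notag\\
M_{\nu2}&=\bm a_{\nu-1}\bm b_\nu^\dagger+\bm b_{\nu-1}\bm a_\nu^T .
\end{align}
We set $Z=\sum\tr M^\dagger M$ and $Y=\sum|\tr M|^2$, summed over these six. Finally, $L$ and $L'$ denote the sums of $|\bm\Phi_{\bm k}\cdot\bm\Phi_{\bm k'}|^2$ over the twelve pairs $\pm\{\bm k,\bm k'\}$ which make angles of $60^\circ$ and $120^\circ$, respectively. The dot product involves no complex conjugation.

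As shown in the appendix, every quartic term invariant under $O(3)$ and the space group has the form
\begin{multline}
f=u_0m^4+\sum_\nu\left(s\,n_\nu^2+r\,\tr P_\nu^2+r'\tr D_\nu^2+d\,\delta_\nu^2\right)\\
+zZ+yY+uL+wL' .
\label{general}
\end{multline}

Three structures introduced in Ref.~\cite{Okubo} will be needed. Let $\bm e_1,\bm e_2,\bm e_3$ be an orthonormal spin frame, let $\bm\epsilon=(\bm e_1+i\bm e_2)/\sqrt2$, and set $m=1$. Amplitudes not listed vanish. All three states have $Z=Y=L=L'=\delta_\nu=0$.

The double-$q$ state consists of two elliptical spirals,
\begin{equation}
\bm a_1=\sqrt{\tfrac12-I}\,\bm e_1+i\sqrt I\,\bm e_2,\quad
\bm b_1=\sqrt{\tfrac12-I}\,\bm e_1+i\sqrt I\,\bm e_3 .
\notag
\end{equation}
At the optimal value $I=r/(3r+r')$,
\begin{equation}
f_{\rm d}=u_0+s+\frac{r(r+r')}{3r+r'} .
\end{equation}

The quadruple-$q$ state consists of two coplanar spirals and two spin-density waves (SDWs),
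\begin{equation}
\bm a_1=\bm b_1=\sqrt{(1-\eta)/2}\,\bm\epsilon,\quad \bm a_2=\bm b_2=i\sqrt{\eta/2}\,\bm e_3 .
\notag
\end{equation}
At the optimal value $\eta=(2s+r)/(4s+3r)$,
\begin{equation}
f_{\rm q}=u_0+\frac{(s+r)(2s+r)}{4s+3r}.
\end{equation}

The cubic sextuple-$q$ state consists of six SDWs, $\bm a_\nu=\bm b_\nu=i\bm e_\nu/\sqrt6$, and has
\begin{equation}
f_{\rm se}=u_0+\frac{s+r}{3}.
\end{equation}

We identify states which differ by an $O(3)$ transformation, by a lattice symmetry, or by changes of phases and senses of rotation that keep $Z=0$. Our main result is then the following.

{\it Selection rule. Let $\sigma=\max(2s,0)$ and suppose that}
\begin{gather}
r>\sigma,\quad r'>-\sigma,\quad d\ge0,\quad y\ge z>\sigma,\notag\\
u>r-\sigma,\quad w+z>r,\quad u+w>2(r-\sigma).
\label{hyp}
\end{gather}
{\it (i) If $s>0$, the cubic sextuple-$q$ state is the unique global minimum of $f$ at $m=1$.}

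{\it (ii) If $s=0$, the minimum value is $f_{\rm se}=f_{\rm q}$.}

{\it (iii) If $-r/2<s<0$ and $r'<r$, the minimum value is $\min(f_{\rm d},f_{\rm q})$. The unique minimizer is the quadruple-$q$ state if}
\begin{equation}
\Delta\equiv r'(r+s)^2+sr(2r+3s)
\end{equation}
{\it is positive, and the double-$q$ state if $\Delta$ is negative.}

No assumption is made on the number of modes, their polarizations or their phases. The role of $\Delta$ follows from $f_{\rm d}-f_{\rm q}=2\Delta/[(4s+3r)(3r+r')]$.

The conditions $s>0$ and $w+z>r$ are sharp boundaries of the cubic phase. For arbitrary couplings, the quadruple-$q$ state with $\eta=1/3$ has $f-f_{\rm se}=2s/9$. For the second boundary, consider the state
\begin{gather}
\bm a_1=\bm b_1^*=\tfrac12\sqrt{1-\eta}\,\bm\epsilon,\qquad
\bm a_2=\bm b_2=\tfrac i2\sqrt{1-\eta}\,\bm\epsilon,\notag\\
\bm a_3=-\bm b_3=\sqrt{\eta/2}\,\bm e_3 .
\label{new}
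\end{gather}
This is a non-cubic sextuple-$q$ state, made of four coplanar spirals and two SDWs. We have not found it in earlier work. It has $D_\nu=0$, $L=Y=0$ and $Z=L'=(1-\eta)^2/4$, so that
\begin{equation}
f=u_0+(s+r)\eta^2+\tfrac14(2s+r+z+w)(1-\eta)^2 .
\label{fnew}
\end{equation}
At $\eta=1/3$ this gives $f-f_{\rm se}=(w+z-r)/9$.

We now turn to the mean-field approximation, in which $f$ is the site average of $|\bm m_i|^4$ \cite{Reimers}. Put $\tau=\alpha^2/(1+\alpha^4)$. In units of $(1+\alpha^4)/2$, the couplings are
\begin{gather}
u_0=2,\quad s=-d=4\tau-1,\quad r=2+8\tau,\quad r'=2-8\tau,\notag\\
y=2z=16\tau,\quad u=4+8\tau,\quad w=4-8\tau .
\label{MF}
\end{gather}
For $0<\tau<1/4$, all conditions of case (iii) hold and $\Delta=-s^2(r+2s)<0$. The double-$q$ state is thus the unique global minimum for $0<\alpha<\alpha_c=(2-\sqrt3)^{1/2}\simeq0.518$. By Eq.~\eqref{alphabound}, this covers the whole multiple-$q$ regime of the $J_1$-$J_2$ model. The disagreement with the simulations cannot be blamed on the choice of trial states.

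Other Heisenberg interactions with critical modes of the form \eqref{modes} change only the value of $\alpha$. At $\tau=1/4$ the four states above are degenerate. For $\tau>1/4$ both $f_{\rm d}$ and $f_{\rm q}$ exceed $f_{\rm se}$. Minimizing Eq.~\eqref{fnew} over $\eta$, however, gives
\begin{equation}
f_{\rm new}=f_{\rm se}-\frac{(4\tau-1)(1+12\tau)}{6(1+8\tau)}<f_{\rm se}.
\end{equation}
Therefore neither observed state is the unique mean-field minimum for any $\alpha\ne0$.

For $\tau>1/4$, the lowest state listed in Ref.~\cite{Okubo} is a spiral combined with one SDW, with $f_{\rm d2}=4(3-8\tau^2)/(5-8\tau)$ in our units. Since
\begin{equation}
f_{\rm new}-f_{\rm d2}=\frac{(4\tau-1)(32\tau^2-12\tau-1)}{2(1+8\tau)(5-8\tau)},
\end{equation}
the state \eqref{new} lies below every state of that list for $1/4<\tau<(3+\sqrt{17})/16$, that is, for $0.518<\alpha<0.782$. We have not proved that it is the global minimum there.

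\section{\label{Fluct}Effects of fluctuations}

To go beyond mean field, we use the Gibbs free energy in which all ring diagrams are summed. It is known from the theory of disordered systems as the adaptive Thouless-Anderson-Palmer free energy \cite{Parisi,Opper}. For vector spins it reads
\begin{multline}
\frac FT=\sum_i\Gamma(\bm m_i)-\frac1{2T}\sum_{ij}J_{ij}\bm m_i\cdot\bm m_j
+\frac12\mathrm{Tr}\ln\Big(\Lambda-\frac JT\Big)\\
-\frac12\sum_i\left(\tr\Lambda_i\chi_i-\ln\det\chi_i-3\right).
\label{ring}
\end{multline}
Here $-\Gamma$ and $\chi_i$ are the entropy and the covariance matrix of a single spin in a field which gives it the mean $\bm m_i$. The block-diagonal matrix $\Lambda$ is fixed by stationarity, $[(\Lambda-J/T)^{-1}]_{ii}=\chi_i$. The leading ring is the Onsager term used in Ref.~\cite{Javanparast}.

In the paramagnet $\Lambda$ equals a number $\lambda$, and the spin correlation is $g_{ij}=3[(\lambda-J/T)^{-1}]_{ij}$ with $g_{ii}=1$. This is the self-consistent Gaussian approximation \cite{Garanin,Conlon}. Expanding Eq.~\eqref{ring} about the paramagnet, we find in the appendix that the quadratic term is $\frac12\sum_{ij}(\lambda-J/T)_{ij}\bm m_i\cdot\bm m_j$. The critical modes are thus unchanged. The quartic term becomes
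\begin{multline}
f=\frac1N\sum_i|\bm m_i|^4+\frac1{5N}\sum_{ij}(\Pi^{-1}-1)_{ij}\\
\times\left[7|\bm m_i|^2|\bm m_j|^2+4(\bm m_i\cdot\bm m_j)^2\right],
\label{fring}
\end{multline}
where $\Pi_{ij}=g_{ij}^2$.

We retain in $\Pi$ the NN and NNN correlations $g_1$ and $g_2$, and treat $x_1=g_1^2$ and $x_2=g_2^2$ as parameters. The nine couplings are then explicit functions of $x_1$ and $x_2$, given in the appendix. Table \ref{tab1} lists their values for $J_2/J_1=-0.2$.

\begin{table}
\caption{Couplings of Eq.~\eqref{general} for $J_2/J_1=-0.2$, evaluated from the closed formulas of the appendix. The first column is the mean-field approximation. The last row gives the global minimum, which follows from the selection rule.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{crrrr}
$x_1$&0&0.03&0.06&0.09\\
$x_2$&0&0.02&0.04&0.06\\ \hline
$u_0$&1.019&0.390&$-0.003$&$-0.317$\\
$s$&$-0.231$&$-0.089$&0.071&0.280\\
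$r$&1.577&1.361&1.360&1.534\\
$r'$&0.462&0.332&0.196&0.037\\
$d$&0.231&0.379&0.576&0.861\\
$z$&0.558&0.671&0.831&1.069\\
$y$&1.116&1.141&1.194&1.294\\
$u$&2.597&2.056&1.760&1.596\\
$w$&1.481&1.061&0.784&0.544\\ \hline
$f_{\rm d}$&1.408&0.823&0.563&0.483\\
$f_{\rm q}$&1.414&0.793&0.490&0.347\\
$f_{\rm se}$&1.468&0.814&0.474&0.288\\ \hline
minimum&double&quadruple&cubic&cubic
\end{tabular}
\end{ruledtabular}
\end{table}

Every column satisfies the conditions \eqref{hyp} strictly, and the first two also satisfy those of case (iii). Among the tightest conditions are $u+w=2.544>2(r-\sigma)\simeq2.435$ in the third column and $w+z=1.613>r=1.534$ in the fourth. In each column the minimum of $f$ is positive.

Hence weak correlations make the quadruple-$q$ state the unique global minimum, and stronger ones make it the cubic sextuple-$q$ state. By continuity, each statement holds in an open region of the $(x_1,x_2)$ plane.

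The sign change of $s$ has a simple origin. In the cubic state, $|\bm m_i|^2$ has no Fourier component at $(2q,0,0)$ or its cubic images, because the contributions of two planes cancel. The other two states do have such a component. Its cost is divided by the eigenvalue
\begin{equation}
\Pi_{200}=1+2x_1(1+2c_2)+4x_2(2c_2+c_4),
\label{Pi200}
\end{equation}
where $c_l=\cos(lq/4)$. For $J_2/J_1=-0.2$ this equals $1-0.71x_1-5.75x_2$. Second-neighbor correlations therefore penalize the modulation which the cubic state avoids.

A sum rule indicates which column is relevant. The diagonal element of $(\lambda-J/T)g=3$, together with the stability condition $T\lambda\ge\lambda_{\max}$, gives
\begin{equation}
6J_1g_1+12J_2g_2\ge\lambda_{\max}-3T ,
\end{equation}
with equality at the instability. At the transition temperature $T=0.178|J_1|$ reported in Ref.~\cite{Okubo}, this reads $g_2\ge0.993+2.5g_1$.

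The total spin of a tetrahedron has a non-negative square, so $g_1\ge-1/3$ and $g_2\ge0.16$. At such a low temperature $g_1$ should be near its lower limit. For $g_1=-0.30$ the bound is $g_2\ge0.243$. The last column of Table \ref{tab1}, which has $|g_1|=0.30$ and $g_2=0.245$, therefore represents correlations of the expected size. It selects the state which the simulation finds just below the transition.

\section{\label{Summary}Summary and discussion}

We have determined the global minimum of the general quartic Landau term for the $(q,q,0)$ modes of the pyrochlore Heisenberg antiferromagnet, in the region of couplings stated in the selection rule. The cubic sextuple-$q$ state is selected there precisely when $s>0$. For $s<0$ the competition between the quadruple-$q$ and the double-$q$ states is decided by $\Delta$.

In the mean-field approximation this solves the quartic problem of the $J_1$-$J_2$ model completely, and it excludes both observed states. Once ring corrections are included, both become global minima. The correlations on the NNN bonds are mainly responsible for the cubic state.

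The selection rule has two further consequences. First, in the quadruple-$q$ phase the intensity ratio of the strong to the weak Bragg peaks is $2(s+r)/(2s+r)$. It always exceeds 2, and it tends to 2 at the boundary with the cubic phase whatever the other couplings are. Second, the state \eqref{new} with $\eta=1/3$ has six main peaks of equal intensity. Equal intensities alone therefore do not identify the cubic state.

The minimization is exact, but it concerns the quartic free energy, and it is not a proof of the phase diagram of the spin model. The ring approximation has no small parameter here. We have truncated $\Pi$ at second neighbors, which presumes a short correlation length, and we have not solved for $g_1$ and $g_2$ self-consistently. The actual transition is of first order, so that higher powers of $m$ also matter.

For the same reason we have not derived the second transition. The growth of order should weaken the connected correlations, and in Table \ref{tab1} this is the direction from the cubic to the quadruple-$q$ state. This agrees with the sequence proposed in Ref.~\cite{Okubo}, but the argument is heuristic. Since the selection rule does not depend on how the couplings are obtained, it can be applied unchanged to better estimates of them.

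\appendix*
\section{Details of the minimization}

\subsection{The quartic invariants}

By translational and $O(3)$ invariance,
\begin{equation}
f=\sum_{\bm k_1+\dots+\bm k_4=\bm 0}K_{12|34}\,(\bm\Phi_{\bm k_1}\!\cdot\bm\Phi_{\bm k_2})(\bm\Phi_{\bm k_3}\!\cdot\bm\Phi_{\bm k_4}).
\end{equation}
The kernel may be taken symmetric within each pair and between the pairs. It is cubic invariant, and it is real because of inversion.

A nonzero sum of two critical wavevectors has a second decomposition only if it is of the type $(2q,0,0)$ or $(q,q,0)$. There are consequently four classes of quadruples and nine values of the kernel.

(a) For $\{\bm k,\bm k,-\bm k,-\bm k\}$, the value is $K_1$ if opposite vectors are paired and $K_2$ otherwise.

(b) For $\{\pm\bm k,\pm\bm k'\}$ with $\bm k\perp\bm k'$, it is $K_3$ if opposite vectors are paired and $K_4$ otherwise.

(c) For $\{\pm\bm k,\pm\bm k'\}$ from different planes, it is $K_5$, $K_6$ or $K_7$ if the paired vectors make an angle of $180^\circ$, $60^\circ$ or $120^\circ$.

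(d) For $\pm\{\bm k^+_{\nu-1},-\bm k^-_{\nu-1},-\bm k_\nu^+,-\bm k_\nu^-\}$, it is $K_8$ if vectors with the same $\nu$ are paired and $K_9$ otherwise.

Counting the orderings, we obtain
\begin{multline}
f=\sum_\nu\sum_{\bm\Phi=\bm a_\nu,\bm b_\nu}\left(4K_1|\bm\Phi|^4+2K_2|\bm\Phi\cdot\bm\Phi|^2\right)\\
+8\sum_\nu\Big[K_3|\bm a_\nu|^2|\bm b_\nu|^2+K_4\left(|\bm a_\nu\!\cdot\bm b_\nu|^2+|\bm a_\nu\!\cdot\bm b_\nu^*|^2\right)\Big]\\
+8K_5E+8K_6L+8K_7L'+16K_8R+16K_9R',
\end{multline}
where $E=\sum_\nu n_{\nu-1}n_\nu=\frac12(m^4-\sum_\nu n_\nu^2)$ and
\begin{align}
R&=\mathrm{Re}\sum_\nu(\bm a_{\nu-1}\!\cdot\bm b_{\nu-1}^*)(\bm a_\nu\!\cdot\bm b_\nu)^*,\notag\\
R'&=\mathrm{Re}\sum_\nu\big[(\bm a_{\nu-1}\!\cdot\bm a_\nu^*)(\bm b_{\nu-1}\!\cdot\bm b_\nu)^*\notag\\
&\hspace{5em}+(\bm a_{\nu-1}\!\cdot\bm b_\nu^*)(\bm b_{\nu-1}\!\cdot\bm a_\nu)^*\big].
\end{align}
Expanding the definitions gives $Z=E+4R$ and $Y=L'+2R'$. Moreover, for any two complex vectors,
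\begin{equation}
|\bm\Phi\cdot\bm\Psi|^2+|\bm\Phi\cdot\bm\Psi^*|^2=2\,\tr[\mathrm{Re}(\bm\Phi\bm\Phi^\dagger)\,\mathrm{Re}(\bm\Psi\bm\Psi^\dagger)] .
\label{pairid}
\end{equation}
These identities lead to Eq.~\eqref{general}, with
\begin{gather}
u_0=4K_5-2K_8,\quad d=2K_1-K_2-2K_3,\notag\\
s=2K_1-K_2+2K_3-4K_5+2K_8,\notag\\
r=2K_2+4K_4,\quad r'=2K_2-4K_4,\notag\\
z=4K_8,\quad y=8K_9,\quad u=8K_6,\quad w=8K_7-8K_9 .
\label{convert}
\end{gather}

The mean-field kernel is $K^0_{12|34}=\frac14\sum_\mu U^\mu_{\bm k_1}U^\mu_{\bm k_2}U^\mu_{\bm k_3}U^\mu_{\bm k_4}$. With $t=\alpha^2$,
\begin{equation}
K^0_{1,2}=\tfrac12(1+t^2),\quad K^0_{3,4,8,9}=t,\quad K^0_{5,6,7}=\tfrac14(1+t)^2 ,
\end{equation}
which gives Eq.~\eqref{MF}.

\subsection{The coupling between planes}

In this subsection we assume the inequalities \eqref{hyp} with $\sigma$ replaced by zero. Using the Frobenius norm, we define
\begin{equation}
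W=\tfrac12\sum\|M+M^T\|^2=Z+\sum M_{ab}^*M_{ba}\ge0 .
\end{equation}
The last sum runs over the six matrices and their elements, and equals $L+2R'$. Thus $W=Z+Y+L-L'$, and for any number $\xi$,
\begin{multline}
zZ+yY+uL+wL'-r(L+L')\\
=\xi W+(z-\xi)Z+(y-\xi)Y\\
+(u-r-\xi)L+(w-r+\xi)L' .
\label{sos}
\end{multline}

The inequalities $u>r$, $w+z>r$ and $u+w>2r$ allow us to choose $\xi\in[0,z]$ with $r-w<\xi<u-r$. Every term on the right is then non-negative. Their sum can vanish only if $L=L'=0$. In that case $Y=0$ and $W=Z$, so the sum reduces to $zZ$.

By Eq.~\eqref{pairid}, $L+L'=2\sum_\nu\tr P_{\nu-1}P_\nu$. With $P=\sum_\nu P_\nu$ and $m^2=\tr P=1$, we conclude that
\begin{equation}
f\ge u_0+s\sum_\nu n_\nu^2+r\,\tr P^2+r'\sum_\nu\tr D_\nu^2 .
\label{bound}
\end{equation}
Equality requires $Z=0$ and $\tr P_{\nu-1}P_\nu=0$. Since the $P_\nu$ are positive semidefinite, the latter means that their ranges are mutually orthogonal.

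\subsection{The double-$q$ and the quadruple-$q$ states}

We prove case (iii). For a positive semidefinite $3\times3$ matrix, let $\varphi$ denote the product of its two smallest eigenvalues.

First, we show that
\begin{equation}
\tr D_\nu^2\ge2\varphi(P_\nu).
\label{lemA}
\end{equation}
This is trivial if $P_\nu$ is singular. Otherwise, note that $P_\nu+D_\nu=2\,\mathrm{Re}\,\bm a_\nu\bm a_\nu^\dagger$ and $P_\nu-D_\nu=2\,\mathrm{Re}\,\bm b_\nu\bm b_\nu^\dagger$ have rank at most two. Let $\bm v$ and $\bm v'$ be real null vectors of the first and the second matrix. Then
\begin{gather}
\bm v^TP_\nu\bm v'=\bm v^TD_\nu\bm v'=0,\notag\\
\bm v^TD_\nu\bm v=-\bm v^TP_\nu\bm v,\qquad \bm v'^TD_\nu\bm v'=\bm v'^TP_\nu\bm v' .\notag
\end{gather}
In particular, $\bm v$ and $\bm v'$ span a plane. The compressions $\bar P$ and $\bar D$ of $P_\nu$ and $D_\nu$ to this plane satisfy $\det\bar D=-\det\bar P$. Hence
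\begin{equation}
\tr D_\nu^2\ge\tr\bar D^2\ge2|\det\bar D|=2\det\bar P\ge2\varphi(P_\nu),
\label{chain}
\end{equation}
where the last step is Cauchy's interlacing theorem.

Second, let $p_1\ge p_2\ge p_3$ be the eigenvalues of $P$. We show that
\begin{equation}
|s|E+r'\sum_\nu\varphi(P_\nu)\ge p_3\min\{r'p_2,\ |s|(1-p_3)\}.
\label{lemB}
\end{equation}
Suppose that $n_1$ is the largest weight, and put $b=1-n_1$. Then $E\ge b(1-b)$ and $1-b\ge1/3\ge p_3$. If $b\ge p_3$, it follows that $E\ge p_3(1-p_3)$, which proves the claim.

If $b<p_3$, we use the fact that $P-P_1$ is positive semidefinite with trace $b$. By Weyl's monotonicity theorem, the ordered eigenvalues of $P_1$ are $p_l-\varepsilon_l$ with $\varepsilon_l\ge0$ and $\sum_l\varepsilon_l=b$. Therefore
\begin{equation}
\varphi(P_1)\ge p_2p_3-p_2\varepsilon_3-p_3\varepsilon_2\ge p_2(p_3-b).
\notag
\end{equation}
Also $E\ge b(1-p_3)$. The left side of Eq.~\eqref{lemB} is thus at least $b\,|s|(1-p_3)+(p_3-b)\,r'p_2$, which proves the claim again.

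Since $s\sum_\nu n_\nu^2=s+2|s|E$, Eqs.~\eqref{bound}, \eqref{lemA} and \eqref{lemB} give $f\ge u_0+\min(h_{\rm d},h_{\rm q})$, where
\begin{align}
h_{\rm d}&=s+rp_1^2+\tfrac{r+r'}2(p_2+p_3)^2+\tfrac{r-r'}2(p_2-p_3)^2,\notag\\
h_{\rm q}&=(s+\tfrac r2)(1-p_3)^2+(s+r)p_3^2+\tfrac r2(p_1-p_2)^2 .
\end{align}
Under $p_1+p_2+p_3=1$, the function $h_{\rm d}$ has its only minimum at $p_2=p_3=r/(3r+r')$, with the value $f_{\rm d}-u_0$. The function $h_{\rm q}$ has its only minimum at $p_1=p_2$ and $p_3=(2s+r)/(4s+3r)$, with the value $f_{\rm q}-u_0$. Both values are attained by the states of Sec.~\ref{Mean}. This establishes the minimum value.

It remains to identify the minimizers. Any minimizer has one of the two spectra just found, so that $P$ has rank three. It also saturates Eq.~\eqref{bound}, so that the ranges of the $P_\nu$ are orthogonal. The nonzero $P_\nu$ therefore have ranks $(3)$, $(2,1)$ or $(1,1,1)$.

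For rank $(3)$, only one plane is populated, and $f\ge u_0+h_{\rm d}\ge f_{\rm d}$. Equality requires $p_1>p_2=p_3$ and equality throughout Eq.~\eqref{chain}. The plane of $\bm v$ and $\bm v'$ is then the degenerate eigenspace of $P$. The matrix $D_\nu$ is supported on it and has the eigenvalues $\pm p_2$ there. This is the double-$q$ state.

For ranks $(2,1)$ with weights $1-\eta$ and $\eta$, we have
\begin{equation}
f\ge u_0+(s+\tfrac r2)(1-\eta)^2+(s+r)\eta^2\ge f_{\rm q}.
\notag
\end{equation}
Equality requires the optimal $\eta$, an isotropic rank-two matrix, $D_\nu=0$ and $Z=0$. The two modes of the rank-two plane are then circular spirals of equal weight, and the other two are SDWs of equal weight along the normal. This is the quadruple-$q$ state.

For ranks $(1,1,1)$, we have $f\ge f_{\rm se}$. This case is excluded, because $f_{\rm se}-f_{\rm q}=2|s|(s+r)/[3(4s+3r)]>0$. Case (iii) is proved.

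\subsection{The sextuple-$q$ state}

Let $s\ge0$, and suppose first that the inequalities \eqref{hyp} hold with $\sigma$ replaced by zero. Since $\sum_\nu n_\nu^2\ge1/3$ and $\tr P^2\ge1/3$, Eq.~\eqref{bound} gives $f\ge f_{\rm se}$. For $s=0$ this proves case (ii).

For $s>0$, equality requires $n_\nu=1/3$, $D_\nu=0$, $Z=0$ and three orthogonal ranges. Each $P_\nu$ then has rank one. Hence $\bm a_\nu$ and $\bm b_\nu$ are SDWs of weight $1/6$ along a common axis, and the three axes are orthogonal. This is the cubic sextuple-$q$ state.

To reach the full region \eqref{hyp}, we introduce
\begin{equation}
X=\sum_\nu|\bm a_{\nu-1}\!\cdot\bm b_{\nu-1}^*+\bm a_\nu\!\cdot\bm b_\nu|^2\ge0,
\end{equation}
which vanishes in the cubic state. By Eq.~\eqref{pairid},
\begin{equation}
2X=Z-E+\sum_\nu(\tr P_\nu^2-\tr D_\nu^2).
\end{equation}
Thus $f=\hat f+2\kappa X$, where $\hat f$ has the form \eqref{general} with $(u_0,s,r,r',z)$ replaced by
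\begin{equation}
(u_0+\tfrac\kappa2,\ s-\tfrac\kappa2,\ r-\kappa,\ r'+\kappa,\ z-\kappa).
\notag
\end{equation}
For $\kappa$ slightly smaller than $2s$, the conditions \eqref{hyp} ensure that the preceding argument applies to $\hat f$. The cubic state is the unique minimizer of $\hat f$ and also minimizes $X$. This proves case (i).

\subsection{The ring correction}

For a single spin, expansion of the Langevin function gives $\Gamma=\mathrm{const}+\frac32|\bm m|^2+\frac9{20}|\bm m|^4+\cdots$ and
\begin{equation}
\delta\chi\equiv\chi-\tfrac13=-\tfrac13|\bm m|^2-\tfrac25\left(\bm m\bm m^T-\tfrac13|\bm m|^2\right)+O(|\bm m|^4).
\notag
\end{equation}
The relation $\tr\delta\chi=-|\bm m|^2$ is exact.

By stationarity in $\Lambda$, the last two terms of Eq.~\eqref{ring} have the derivative $\frac12(\chi_i^{-1}-\Lambda_i)$ with respect to $\chi_i$. To first order, $\delta\chi_i^{-1}=-9\,\delta\chi_i$. The constraint gives $\delta\chi_i=-\frac19\sum_j\Pi_{ij}\delta\Lambda_j$. Up to a constant and terms of order $m^6$, these two terms therefore equal
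\begin{equation}
\frac{\lambda-3}2\sum_i|\bm m_i|^2+\frac94\sum_{ij}(\Pi^{-1}-1)_{ij}\,\tr\delta\chi_i\delta\chi_j .
\notag
\end{equation}
At quartic order, $25\,\tr\delta\chi_i\delta\chi_j=7|\bm m_i|^2|\bm m_j|^2+4(\bm m_i\cdot\bm m_j)^2$. This gives Eq.~\eqref{fring}.

The kernel of $N^{-1}\sum_{ij}(\Pi^{-1})_{ij}|\bm m_i|^2|\bm m_j|^2$ is
\begin{equation}
\bar K_{12|34}=\tfrac14\,v_{12}^T\,\Pi(\bm k_1+\bm k_2)^{-1}v_{34},\quad v^\mu_{12}=U^\mu_{\bm k_1}U^\mu_{\bm k_2}.
\label{Kbar}
\end{equation}
At the wavevector $q(l_1,l_2,l_3)$, the symmetric $4\times4$ matrix $\Pi$ has unit diagonal and
\begin{align}
\Pi^{03}&=2x_1c_{l_1+l_2}+4x_2c_{l_1-l_2}c_{2l_3},\notag\\
\Pi^{12}&=2x_1c_{l_1-l_2}+4x_2c_{l_1+l_2}c_{2l_3}.
\end{align}
Replacing $(l_1,l_2,l_3)$ by $(l_2,l_3,l_1)$ gives $\Pi^{01}$ and $\Pi^{23}$. Replacing it by $(l_3,l_1,l_2)$ gives $\Pi^{02}$ and $\Pi^{13}$. We find
\begin{gather}
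\bar K_5=\frac{(1+t)^2}{4(1+6x_1+12x_2)},\qquad \bar K_4=\bar K_8=\frac t{\Pi_{200}},\notag\\
\bar K_{1,3}=\bar K_5\pm\frac{(1-t)^2}{4(1-2x_1-4x_2)} .
\end{gather}
The other four values follow from Eq.~\eqref{Kbar} with
\begin{align}
\bar K_2:&\quad \bm l=(2,2,0),\ v_{12}=v_{34}=(1,t,t,1),\notag\\
\bar K_6:&\quad \bm l=(2,1,1),\ v_{12}=v_{34}=(1,t,-\alpha,-\alpha),\notag\\
\bar K_7:&\quad \bm l=(1,1,0),\ v_{12}=v_{34}=(-\alpha,t,1,-\alpha).\notag
\end{align}
For $\bar K_9$ one uses the data of $\bar K_7$, except that $v_{34}=(-\alpha,1,t,-\alpha)$.

The term $(\bm m_i\cdot\bm m_j)^2$ has the kernel $\frac12(\bar K_{13|24}+\bar K_{14|23})$. Altogether,
\begin{equation}
5K_{12|34}=7\bar K_{12|34}+2\bar K_{13|24}+2\bar K_{14|23}-6K^0_{12|34}.
\label{total}
\end{equation}
The three pairings carry the labels $(1,1,2)$, $(3,4,4)$, $(5,6,7)$ and $(8,9,9)$ in the classes (a)--(d), respectively. In particular,
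\begin{equation}
5s=22\bar K_4-3\bar K_2-8(\bar K_6+\bar K_7-\bar K_9)+3(1-4t+t^2).
\notag
\end{equation}
Table \ref{tab2} lists the values of $\bar K$. Table \ref{tab1} follows from them by Eqs.~\eqref{total} and \eqref{convert}. The growth of $s$ comes mainly from the term $22\bar K_4=22t/\Pi_{200}$, as stated in Sec.~\ref{Fluct}.

\begin{table}
\caption{The kernel \eqref{Kbar} for $\alpha=0.37347$ and $c_1=0.40106$.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{crrrr}
$x_1$&0&0.03&0.06&0.09\\
$x_2$&0&0.02&0.04&0.06\\ \hline
$\bar K_1$&0.5097&0.4439&0.4335&0.4628\\
$\bar K_2$&0.5097&0.4855&0.4671&0.4529\\
$\bar K_3$&0.1395&0.0133&$-0.0807$&$-0.1755$\\
$\bar K_4=\bar K_8$&0.1395&0.1615&0.1918&0.2360\\
$\bar K_5$&0.3246&0.2286&0.1764&0.1436\\
$\bar K_6$&0.3246&0.3044&0.2934&0.2887\\
$\bar K_7$&0.3246&0.3225&0.3206&0.3187\\
$\bar K_9$&0.1395&0.1363&0.1333&0.1304
\end{tabular}
\end{ruledtabular}
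\end{table}

\end{document}
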